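\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\aeff}{a_{\mathrm{eff}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{\!\bn}}

\begin{document}

\title{Threshold and re-entrance of the Bloch bound state of
spin-orbit-coupled fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weyl spin-orbit coupling (SOC) binds two fermions at arbitrarily weak
attraction. A renormalized single-band calculation has indicated that a
shallow optical lattice weakens this bound state but never removes it.
Keeping all Bloch bands and all interband matrix elements, we show that
the lattice does remove it. The critical scattering length is linear in
the lattice depth for shallow lattices, with an explicit coefficient, and
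exponentially small for deep ones. A weakly attracting pair is therefore
bound, unbound, and bound again as the depth grows. For weak SOC and any
nonzero depth, we derive a universal equation for the binding energy. It
shows that the threshold is discontinuous at zero SOC. The pair binds once
the in-lattice scattering length drops below
$-8\sqrt2\,\pi^2\ell/\Gamma(1/4)^4$, where the length $\ell$ measures the
nonparabolicity of the lowest band.
\end{abstract}

\maketitle

Synthetic spin-orbit coupling (SOC) and optical lattices both allow cold
atoms to bind at negative scattering length $a_s$. Weyl SOC places the
single-particle minima on a sphere, and a dimer then exists for every
$a_s$~\cite{VS,Anderson3D}. Less symmetric couplings leave a finite
threshold~\cite{VS,Yang}. A lattice without SOC has a finite threshold
too, which moves to exponentially weak attraction at large
depth~\cite{Fedichev,WO}. Gong \textit{et al.}~\cite{Gong} combined Weyl
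SOC with a cubic lattice. They neglected interband SOC, approximated the
interaction matrix elements by constants, and solved the resulting
renormalized single-band model numerically. They found that the stability
of shallow dimers is non-monotonic in the depth, attributed this to the
low-energy density of states, and reported a bound state for all $a_s<0$.

Here we treat the same Hamiltonian without those approximations. We prove
that a shallow lattice destabilizes the dimer, obtain the exact scaling law
of this effect, and find that it ends in complete unbinding. The statement
that a dimer exists for all $a_s<0$ thus has to be corrected. We then
solve the weak-SOC limit at every depth in terms of lattice data without
SOC. Both results come from the splitting of the sphere of minima into
eight valleys. The analogous splitting of the Rashba ring is known in
two-dimensional tight-binding models~\cite{Covaci}, where it makes the
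band-edge density of states discontinuous at zero SOC~\cite{Li}. All
derivations are in the Supplementary Material.

\textit{Model ---}
We set $\hbar=2m=k_L=1$, so that the recoil energy is $1$ and the lattice
constant is $a_L=\pi$. Each atom has the Hamiltonian
\begin{equation}
h=\mathbf p^2+2\kappa\,\mathbf p\cdot\bs+V,\qquad
V=v\sum_{i=1}^3\sin^2x_i .
\label{h}
\end{equation}
The SOC strength of Ref.~\cite{Gong} is $J=2\kappa$. We denote the exact
bands, including spin, by $E_1(\bk)\le E_2(\bk)\le\dots$, and put
$E_0=\min E_1$. The atoms interact in the singlet channel through
$U_0\delta(\mathbf r)$, with the usual renormalization
\begin{equation}
\frac1{U_0}=\frac1{8\pi a_s}-\int\frac{d^3k}{(2\pi)^3}\frac1{2k^2}.
\label{ren}
\end{equation}
A bound state has energy $E=2E_0-E_b$ with $E_b>0$, at any total
quasimomentum. We write $g=-1/a_s$. An overbar denotes the average over a
unit cell, which also defines the inner product, and $\av{\cdot}$ denotes
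the average over unit vectors $\bn$.

\textit{Exact theory for all Bloch bands ---}
As in the problem without SOC~\cite{WO}, the Schr\"odinger equation reduces
to an equation for the amplitude $\phi(\bR)$ of two atoms meeting at $\bR$:
\begin{gather}
\Pi(E)\,\phi=g\,\phi,\notag\\
\Pi(E)=8\pi\int_0^\infty\! d\tau
\left[e^{\tau E}P_\tau-(8\pi\tau)^{-3/2}\right].
\label{pair}
\end{gather}
The subtracted term is the integral in Eq.~\eqref{ren}. The kernel
$P_\tau$ propagates a singlet pair from $\bR'$ to $\bR$ in imaginary time.
With the $2\times2$ matrix $K_\tau=\langle\bR|e^{-\tau h}|\bR'\rangle$,
\begin{equation}
P_\tau(\bR,\bR')=\det K_\tau=\tfrac12\tr K_\tau K_\tau^\dagger\ge0 .
\label{pos}
\end{equation}
This positivity, and the sum rule used below, are two-body versions of
familiar consequences of time reversal in pairing
theory~\cite{deGennes,WuZhang}.

Let $\Lambda(E_b)$ be the largest eigenvalue of $\Pi(2E_0-E_b)$. By
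Eq.~\eqref{pos}, it occurs at zero total quasimomentum and decreases
strictly with $E_b$. Hence a bound state exists if and only if
\begin{equation}
g<g_c\equiv\Lambda(0^+),
\end{equation}
and the lowest one obeys $\Lambda(E_b)=g$. Positivity also gives
\begin{gather}
\overline D\le\Lambda\le\max_{\bR}D(\bR),\label{sandwich}\\
D(\bR)=8\pi\!\int_0^\infty\!\! d\tau
\left[\frac{e^{\tau E}}2\tr K_{2\tau}(\bR,\bR)-(8\pi\tau)^{-3/2}\right].
\notag
\end{gather}
The lower bound depends only on the density of states, and the upper bound
only on the local density of states. They make the density-of-states
picture of Ref.~\cite{Gong} quantitative. In particular, for all $\kappa$
and $v$,
\begin{equation}
g_c<\infty\iff\int_{\rm BZ}\frac{d^3k}{E_1(\bk)-E_0}<\infty .
\label{criterion}
\end{equation}
A square-root band edge, the form fitted in Ref.~\cite{Gong}, thus implies
a finite threshold.

\textit{Bloch bound state in shallow and deep lattices ---}
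Fix $0<\kappa^2\le3/5$. This range extends to $J\simeq1.55$ and contains
the values $J=0.4$ and $0.65$ used in Ref.~\cite{Gong}. A shallow lattice
corrugates the sphere $\bk=\kappa\bn$ by the energy $v^2\omega(\bn)$, where
\begin{gather}
\omega(\bn)=\frac{\kappa^2}{32}\Big[3f(\tfrac13)-\sum_if(n_i^2)\Big],
\notag\\
f(y)=\frac{(1-y)(1+\kappa^2y)}{(1-\kappa^2y)^2}.
\label{omega}
\end{gather}
The function $\omega$ is positive except at the eight body diagonals,
where it vanishes quadratically. The two bounds in Eq.~\eqref{sandwich}
agree to leading order, and we obtain
\begin{equation}
\Lambda(E_b)=\av{\frac{\kappa^2}{\sqrt{v^2\omega(\bn)+E_b/2}}}+O(1).
\label{shallow}
\end{equation}
The error is uniform for $0<E_b\le1$ and $0<v\le v_0(\kappa)$. The
threshold is therefore finite:
\begin{equation}
g_c=\frac{A(\kappa)}{v}+O(1),\qquad A(\kappa)=\kappa^2\av{\omega^{-1/2}}.
\label{gc}
\end{equation}
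For small $\kappa$, $A=\Gamma(1/4)^4/(2\pi^2)+O(\kappa^2)\simeq8.75$.

Equation~\eqref{shallow} also describes how the dimer disappears. Let
$a_s\to0^-$ at fixed $x=v/|a_s|<A$. Then
\begin{equation}
\frac{E_b}{2\kappa^4a_s^2}\to Y(x),\qquad
\av{\Big(Y+\frac{x^2\omega}{\kappa^4}\Big)^{-1/2}}=1 .
\label{scaling}
\end{equation}
The function $Y$ decreases strictly from the free-space value
$Y(0)=1$~\cite{VS} to $Y(A)=0$.

In the opposite limit, for any fixed $\kappa$ and all sufficiently large
$v$,
\begin{equation}
g_c\ge\exp\big(2\sqrt v-14\,v^{1/4}\big).
\label{deep}
\end{equation}
Together, Eqs.~\eqref{gc} and \eqref{deep} prove re-entrance. For every
sufficiently small negative $a_s$, the pair is
\begin{itemize}
\item bound for $v<A|a_s|-Ca_s^2$,
\item unbound for $A|a_s|+Ca_s^2<v\le v_0$,
\item bound again for $v\ge[\frac14+o(1)]\ln^2|a_s|$.
\end{itemize}
The constants $C$ and $v_0$ depend only on $\kappa$.

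\textit{Bloch bound state under weak SOC ---}
We now fix any depth $v>0$ and let $\kappa\to0$. The result involves three
properties of the lattice without SOC. Two of them, $c=m/m^*$ and the
length $\ell$, describe the lowest one-dimensional band,
\begin{equation}
\varepsilon(k)=\varepsilon(0)+c\,k^2(1-\ell^2k^2)+O(k^6).
\label{band}
\end{equation}
If $\rho_1(x)$ is the one-dimensional ground-state density with
$\overline{\rho_1}=1$, then $1/c=\overline{1/\rho_1}$~\cite{LJ} and
\begin{equation}
\ell^2=\overline{\rho_1X^2},\qquad
X(x)=\int_0^x\Big(\frac c{\rho_1}-\rho_1\Big)dx' .
\label{ell}
\end{equation}
We have $0<\ell<a_L/\sqrt{12}$ at every depth. Similar sign rules for
quartic dispersion are known in homogenization theory~\cite{Conca}.

The third property is the in-lattice scattering length $\aeff$, studied in
Refs.~\cite{Fedichev,Buchler,Cui}. It is defined by writing the $T$ matrix
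of two atoms at the band bottom as $4\pi\aeff/m^*$. Let $\Pi_0$ be the
operator \eqref{pair} at $\kappa=0$, $E_b=0^+$ and zero quasimomentum. Its
largest eigenvalue $g_0$ is the threshold without SOC. With
$\rho(\bR)=\prod_i\rho_1(R_i)$,
\begin{equation}
c\,\aeff=-\langle\rho|(g-\Pi_0)^{-1}|\rho\rangle .
\label{aeff}
\end{equation}
This includes all higher bands. We consider $g>g_0$, where $\aeff<0$ and
the lattice alone does not bind.

Weak SOC creates a shell of minima at $|\bk|\simeq\kappa$, with the
corrugation $c\ell^2\kappa^4Q(\bn)$, where $Q=3\sum_in_i^4-1$. As
$\kappa\to0$, the ratio $\beta=E_b/(2c\kappa^4)$ converges to the positive
solution of
\begin{equation}
-\frac1{\aeff}=\av{\frac1{\sqrt{\beta+\ell^2Q(\bn)}}},
\label{universal}
\end{equation}
whenever there is one. At $\beta=0$ the average has a closed form,
\begin{equation}
\gamma\equiv\av{Q^{-1/2}}=\frac{\Gamma(1/4)^4}{8\sqrt2\,\pi^2}\simeq1.547 .
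\label{gamma}
\end{equation}
For all sufficiently small $\kappa>0$, the pair is thus bound if
\begin{equation}
\aeff<-\ell/\gamma\simeq-0.646\,\ell ,
\label{jump}
\end{equation}
and unbound if $-\ell/\gamma<\aeff<0$.

At $\kappa=0$, binding starts only at $\aeff=-\infty$. Hence
$\lim_{\kappa\to0^+}g_c$ is finite and strictly larger than $g_0$ at every
depth. The reason is that the area of the shell and the square root of its
corrugation both scale as $\kappa^2$, so their ratio survives the limit.
The energy itself is continuous, since $E_b\propto\kappa^4$.

To illustrate the size of the jump, we use the Hubbard approximation to a
deep lattice, with hopping $t$ and interaction $U$. There
$\ell=a_L/\sqrt{12}$ and $a_L/(8\pi\aeff)=t/U+W$, where $W\simeq0.1264$ is
Watson's integral~\cite{Watson} in this normalization.
The threshold \eqref{jump} becomes $t/|U_c|=W+\sqrt3\gamma/(4\pi)$.
Infinitesimal SOC lowers $|U_c|$ from $7.91\,t$ to $2.94\,t$.

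\textit{Discussion and Conclusion ---}
The non-monotonic stability found in Ref.~\cite{Gong} is a property of the
full Hamiltonian, and it is strong enough to dissociate the dimer.
Equations~\eqref{gc}, \eqref{scaling} and \eqref{universal} give the
threshold and the binding energy in two complementary limits. They are
consistent where they overlap: for $v\to0$ we have $c\to1$ and
$\ell\simeq v/\sqrt{32}$, and $A(0^+)=\sqrt{32}\,\gamma$.

These laws are asymptotic. At fixed finite SOC and intermediate depth we
have Eqs.~\eqref{sandwich} and \eqref{criterion}, but we have not evaluated
them or located the depth of weakest binding. The re-entrance could be
sought in radio-frequency spectra, where the molecular feature should merge
with the atomic line and later separate from it as the lattice is raised.

\onecolumngrid
\setcounter{secnumdepth}{1}
\renewcommand{\thesection}{S-\arabic{section}}
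\setcounter{section}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\begin{center}\large
\textbf{Supplementary Material:\\ Threshold and re-entrance of the Bloch
bound state of spin-orbit-coupled fermions}
\end{center}

\section{Details of the pair operator}
\label{sec:pair}

Throughout, $C$ and $c'$ denote positive constants, and $\kappa$ stays in a
bounded interval.

\textit{Positivity.}
Since $h=\sum_i(p_i+\kappa\sigma_i)^2+V-3\kappa^2$, the Feynman--Kac formula
for a gauge field~\cite{FK} reads
\begin{equation}
K_\tau(\bR,\bR')=e^{3\kappa^2\tau}\,
\frac{e^{-|\bR-\bR'|^2/4\tau}}{(4\pi\tau)^{3/2}}\;
\mathbb E\big[\mathcal U\,e^{-\int_0^\tau V}\big].
\label{FK}
\end{equation}
The average is over Brownian bridges from $\bR'$ to $\bR$. The parallel
transport $\mathcal U\in SU(2)$ along the bridge does not depend on $V$.
Thus $K_\tau$ has the form
$\big(\begin{smallmatrix}a&b\\-b^*&a^*\end{smallmatrix}\big)$. The singlet
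expectation of $K_\tau\otimes K_\tau$ is $\det K_\tau=|a|^2+|b|^2$, which
proves Eq.~\eqref{pos}. The kernel $P_\tau$ is symmetric, and the semigroup
property gives the sum rule
\begin{equation}
\int d^3R'\,P_\tau(\bR,\bR')=\tfrac12\tr K_{2\tau}(\bR,\bR).
\label{sumrule}
\end{equation}
For $v=0$, a Gaussian integral over the branches $k^2\pm2\kappa k$ shows
that this equals $(8\pi\tau)^{-3/2}e^{2\kappa^2\tau}(1+4\kappa^2\tau)$.

\textit{Short times.}
Write $P_\tau^{\kappa,v}$ to display the parameters. With two independent
bridges,
\[
e^{-6\kappa^2\tau}P_\tau^{\kappa,v}=P_\tau^{0,0}\,
\mathbb E\big[\tfrac12\tr(\mathcal U\,\mathcal U'^\dagger)\,
e^{-\int V-\int V'}\big].
\]
The half trace lies in $[-1,1]$ and $0\le V\le3v$. Hence, pointwise,
\[
0\le P_\tau^{0,0}-P_\tau^{0,v}\le6v\tau P_\tau^{0,0},\qquad
0\le P_\tau^{0,v}-e^{-6\kappa^2\tau}P_\tau^{\kappa,v}
\le P_\tau^{0,0}-e^{-6\kappa^2\tau}P_\tau^{\kappa,0}.
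\]
Integrating over $\bR'$ with Eq.~\eqref{sumrule} gives, for $\tau\le1$,
\begin{equation}
\|P_\tau^{0,v}-P_\tau^{0,0}\|\le Cv\,\tau^{-1/2},\qquad
\|P_\tau^{\kappa,v}-P_\tau^{0,v}\|\le C\kappa^2\tau^{-1/2},
\label{short}
\end{equation}
with $C$ independent of $v$. The norm here is $\sup_{\bR}\int d^3R'|\cdot|$.
For symmetric kernels it bounds the operator norm at every quasimomentum.

For $\kappa=v=0$, Eq.~\eqref{pair} gives the usual
$\Pi=-(-\nabla_{\bR}^2/4-E/2)^{1/2}$, as does a momentum cutoff. By
Eq.~\eqref{short}, the remaining terms converge absolutely at small $\tau$.
For $\tau\ge1$, Eq.~\eqref{sumrule} gives $\|P_\tau\|\le Ce^{-2E_0\tau}$. So,
for $E<2E_0$, $\Pi(E)$ equals $-(1-\nabla_{\bR}^2/4)^{1/2}$ plus a bounded
operator that is norm continuous in $E$. At each quasimomentum its spectrum
is discrete and bounded above.

\textit{Bounds on $\Lambda$.}
Replacing a Bloch function $\phi$ by the periodic function $|\phi|$ cannot
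decrease $\langle\phi|P_\tau|\phi\rangle$. The largest eigenvalue therefore
has a periodic eigenfunction $\phi\ge0$. For this function
$\langle\phi|P_\tau|\phi\rangle>0$, so $\Lambda$ increases strictly with
$E$. The trial function $\phi=1$ and Eq.~\eqref{sumrule} give the lower
bound in Eq.~\eqref{sandwich}. The inequality
$2\phi(\bR)\phi(\bR')\le\phi(\bR)^2+\phi(\bR')^2$ gives the upper bound.
Finally, $\Lambda\to-\infty$ as $E\to-\infty$, because
$D=-\sqrt{-E/2}+O(1)$ in that limit.

\textit{Long times.}
Let $u_n(\bR)$ be the periodic Bloch spinors at $\bk$, with
$\overline{|u_n|^2}=1$. On periodic functions,
$8\pi\int_1^\infty e^{\tau E}P_\tau\,d\tau$ has the kernel
\begin{equation}
L(\bR,\bR')=4\pi\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\sum_{n,m}
\big[u_m^\dagger u_n\big](\bR)\,\big[u_n^\dagger u_m\big](\bR')\,
\frac{e^{-\Delta_{nm}}}{\Delta_{nm}},\qquad
\Delta_{nm}=E_n+E_m-2E_0+E_b,
\label{L}
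\end{equation}
with respect to the cell average. Let $v$ be bounded and $E_b\le1$. Summing
the Gaussian bound from Eq.~\eqref{FK} over lattice translations gives
$\sum_ne^{-E_n}|u_n(\bR)|^2\le C$. By the Cauchy--Schwarz inequality,
\begin{equation}
\text{any set of terms with }\Delta_{nm}\ge\Delta
\text{ contributes at most }C/\Delta\text{ to the integrand of
Eq.~\eqref{L}.}
\label{terms}
\end{equation}
Averaging Eq.~\eqref{L} over $\bR'$ and using Eq.~\eqref{short}, we find
\begin{equation}
D(\bR)=4\pi\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\sum_n|u_n(\bR)|^2\,
\frac{e^{-\Delta_{nn}}}{\Delta_{nn}}+O(1).
\label{Dlong}
\end{equation}
Criterion \eqref{criterion} follows by applying Eq.~\eqref{terms} with
$\Delta=\Delta_{11}$ to $\max D$, and by keeping only $n=1$ in
$\overline D$.

\section{Integral over a corrugated shell}
\label{sec:shell}

Both limits use the following estimate. On a shell $|r-r_0|\le\delta$, let
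\[
e(r,\bn)=c(r-r_0)^2+\eta^2F(r,\bn)+O(\eta^4)
\]
be smooth in $(r,\bn,\eta^2)$ and invariant under the rotations of the
cube. Suppose that $\Omega(\bn)=F(r_0,\bn)-\min F(r_0,\cdot)$ vanishes only
at the eight body diagonals and has a positive definite Hessian there.
Then, as $\eta\to0$, uniformly in $b\ge0$,
\begin{equation}
\av{\int\frac{r^2\,dr}{e-\min e+b}}
=\frac{\pi r_0^2}{\sqrt c}\av{(\eta^2\Omega+b)^{-1/2}}
\big[1+O(\eta^2)\big]+O(1).
\label{shell}
\end{equation}

To prove this, note that $\partial_r^2e=2c+O(\eta^2)$. For each $\bn$ there
is thus a unique radial minimum $r_*(\bn)=r_0+O(\eta^2)$, smooth in
$(\bn,\eta^2)$. Its value is $\eta^2F(r_0,\bn)+\eta^4\tilde F(\bn)$, where
$\tilde F$ has cubic symmetry and uniformly bounded second derivatives. By
symmetry, $\tilde F$ takes one value $\tilde F_0$ on all eight diagonals.
Its gradient vanishes there, since they are threefold axes. Hence
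$|\tilde F-\tilde F_0|\le C\Omega$ on the whole sphere, and
\[
e-\min e=\big[c(r-r_*)^2+\eta^2\Omega\big]\big[1+O(\eta^2)\big].
\]
Now expand $r^2$ about $r_*$. The linear term, the quadratic term and the
tails outside the shell all give bounded integrals, so
$\int r^2dr/[c(r-r_*)^2+B]=\pi r_*^2/\sqrt{cB}+O(1)$ uniformly in $B>0$.
This proves Eq.~\eqref{shell}. The average is finite at $b=0$, because
$\Omega^{-1/2}$ has only inverse-distance singularities on the sphere.

\section{Binding energy in a shallow lattice}

At $v=0$ the energies are $(|\bk+\mathbf G|\pm\kappa)^2-\kappa^2$, with
$\mathbf G\in2\mathbb Z^3$. Since $\kappa<1$, the lowest one is simple and
isolated on a thin shell $||\bk|-\kappa|\le\delta$ inside the Brillouin
zone. Analytic perturbation theory~\cite{Kato} applies on this shell. It
gives $|u_1(\bR)|^2=1+O(v)$ uniformly, and
\[
E_1(\bk)=\tfrac32v-\kappa^2+(|\bk|-\kappa)^2+v^2F(\bk)+O(v^4).
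\]
Higher odd orders vanish because the translation by $\frac\pi2(1,1,1)$
reverses $V-\frac32v$. The Fourier coefficients of $V-\frac32v$ equal $-v/4$
at $\mathbf G=\pm2\mathbf e_i$. With $\bn\cdot\bs\,\chi=-\chi$,
\begin{align}
F(\kappa\bn)&=-\frac1{16}\sum_{\mathbf G=\pm2\mathbf e_i}
\chi^\dagger\big[(\kappa\bn+\mathbf G)\cdot\bs+\kappa\big]^{-2}\chi
=-\frac1{16}\sum_{\mathbf G=\pm2\mathbf e_i}
\frac{G^2+4\kappa\,\bn\cdot\mathbf G+4\kappa^2}
{(G^2+2\kappa\,\bn\cdot\mathbf G)^2}\notag\\
&=-\frac1{64}\sum_{i,\pm}
\left[1+\frac{\kappa^2(1-n_i^2)}{(1\pm\kappa n_i)^2}\right]
=-\frac1{32}\Big[3+\kappa^2\sum_if(n_i^2)\Big].
\end{align}
Direct differentiation gives
\begin{equation}
f''(y)=-\frac{2\kappa^2\,[\,3-5\kappa^2+(3-\kappa^2)\kappa^2y\,]}
{(1-\kappa^2y)^4},
\label{fpp}
\end{equation}
which is negative on $(0,1]$ for $\kappa^2\le3/5$. Since $\sum_in_i^2=1$,
strict concavity shows that $F(\kappa\bn)$ is minimal exactly at
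$n_i^2=1/3$, with a positive definite Hessian. Section~\ref{sec:shell}
therefore applies with $\eta=v$, $r_0=\kappa$, $c=1$ and $\Omega=\omega$.

For small $v$, all terms of Eq.~\eqref{Dlong} with $n\ge2$, or with $\bk$
off the shell, have $\Delta_{nn}\ge c'$. By Eq.~\eqref{terms} they
contribute $O(1)$. Using $e^{-\Delta}/\Delta=1/\Delta+O(1)$ in the remaining
term, we obtain
\[
D(\bR)=\frac{1+O(v)}{\pi}\av{\int\frac{k^2\,dk}{E_1-E_0+E_b/2}}+O(1)
=[1+O(v)]\av{\frac{\kappa^2}{\sqrt{v^2\omega+E_b/2}}}+O(1).
\]
The last average is at most $A/v$, so the relative error $O(v)$ can be
absorbed into $O(1)$. Equation~\eqref{sandwich} now gives
Eqs.~\eqref{shallow} and \eqref{gc}.

Since $\Lambda(1)=O(1)$, the solution of $\Lambda(E_b)=1/|a_s|$ has $E_b<1$
for small $|a_s|$. Multiplying Eq.~\eqref{shallow} by $|a_s|$ and using
strict monotonicity in $Y$ gives Eq.~\eqref{scaling}. Finally,
Eq.~\eqref{fpp} gives $f''=-6\kappa^2[1+O(\kappa^2)]$ uniformly. Taylor's
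formula about $y=1/3$ then yields $\omega=\kappa^4Q\,[1+O(\kappa^2)]/32$, so
$A=\sqrt{32}\,\gamma+O(\kappa^2)$.

\section{Threshold in a deep lattice}

We first bound the width of the lowest band by Agmon's
method~\cite{Agmon}. Let $\psi$ be a Bloch state of energy $E_0$, with
$\int|\psi|^2=1$ on the cell $|x_i|\le\pi/2$. For a real periodic Lipschitz
function $\zeta$, integration by parts gives
\begin{equation}
\int(\zeta\psi)^\dagger(h-E_0)\,\zeta\psi=\int|\nabla\zeta|^2|\psi|^2 .
\label{IMS}
\end{equation}
Using the ground state without SOC as a trial state, together with
$\sin^2x\le x^2$, gives $E_0\le3\sqrt v$. For large $v$ we therefore have
$h-E_0\ge vs-4\sqrt v$, where $s=\sum_i\sin^2x_i$.

Choose $\zeta=e^\Phi$ with $\Phi=(\sqrt v-v^{1/4})\sum_i(1-\cos x_i)$ on the
cell. Since $|\nabla\Phi|^2\le(v-v^{3/4})s$, Eq.~\eqref{IMS} gives
$\int(v^{1/4}s-4)e^{2\Phi}|\psi|^2\le0$. As $\Phi\le\sqrt v\,s$, it follows
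that
\[
\int e^{2\Phi}|\psi|^2\le\int(5-v^{1/4}s)\,e^{2\Phi}|\psi|^2
\le5\,e^{10v^{1/4}} .
\]
Within a distance $v^{-1/2}$ of the cell boundary,
$\Phi\ge\sqrt v-v^{1/4}-1$. The weight of $\psi$ in this layer is thus at
most $5\exp(-2\sqrt v+12v^{1/4}+2)$.

Next let $\zeta=1$ outside the layer, falling linearly to zero at the
boundary. Then $\zeta\psi$ is an admissible trial state at every
quasimomentum. For large $v$, Eq.~\eqref{IMS} gives
\[
E_1(\bk)-E_0\le w\equiv\exp(-2\sqrt v+13v^{1/4})\quad\text{for all }\bk .
\]

We split the integral for $\overline D$ at $\tau=1/v$. By
Eq.~\eqref{short} and $|E|\le C\sqrt v$, shorter times contribute
$O(\sqrt v)$. So does the subtracted term at longer times. In the remaining
positive term we keep only the lowest band. Letting $E_b\to0$, we obtain
\[
g_c\ge\frac4{\pi^2}\int_{1/v}^\infty e^{-2w\tau}d\tau-C\sqrt v
=\frac{2e^{-2w/v}}{\pi^2w}-C\sqrt v ,
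\]
which implies Eq.~\eqref{deep}.

\section{Binding energy under weak SOC}

In this section $v>0$ is fixed, and constants may depend on it.

\textit{The two lowest bands.}
Put $q_i=k_i+\kappa\sigma_i$. On periodic functions,
\[
h(\bk)=\mathbf p^2+V+\sum_i(2q_ip_i+q_i^2)-3\kappa^2 .
\]
The ground state of $\mathbf p^2+V$ is simple apart from spin. For small
$\bk$ and $\kappa$, degenerate perturbation theory~\cite{Kato} gives
$E_{1,2}(\bk)$ as the eigenvalues of a Hermitian $2\times2$ matrix $M$. This
matrix is a convergent series of ordered products of the $q_i$. The
coefficients are scalars that do not depend on which matrices are
substituted for the $q_i$.

Reflection symmetry forces each $q_i$ to occur an even number of times in
each product, and the three axes are equivalent. For commuting $q_i$, the
series must reduce to $\sum_i\varepsilon(q_i)-3\kappa^2$. These facts fix
its form:
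\begin{equation}
M=3\varepsilon(0)-3\kappa^2+c\sum_iq_i^2-c\ell^2\sum_iq_i^4
+\sum_{i,j}\big(b_1\,q_iq_iq_jq_j+b_2\,q_iq_jq_jq_i+b_3\,q_iq_jq_iq_j\big)
+O(q^6),
\label{M}
\end{equation}
with $b_1+b_2+b_3=0$. This relation allows us to include $i=j$ in the double
sum. The double sum is then invariant under joint rotations of $\bk$ and
spin.

Since $\sum_iq_i^2=k^2+2\kappa\,\bk\cdot\bs+3\kappa^2$, we have
\[
E_{1,2}(\bk)=\text{const}+c\,(|\bk|\mp\kappa)^2+O\big((|\bk|+\kappa)^4\big).
\]
At $\kappa=0$ the only minimum of the lowest band is $\bk=0$. For small
$\kappa$, the minimum therefore lies in the shell
$\mathcal S=\{\bk=\kappa r\bn:\frac12\le r\le\frac32\}$, and
\begin{equation}
E_1-E_0\ge c'k^2\ \text{ off }\mathcal S,\qquad
E_2-E_0\ge c'\kappa^2\ \text{ on }\mathcal S .
\label{offshell}
\end{equation}
On $\mathcal S$ we have
$E_1=\text{const}+\kappa^2[c(r-1)^2+\kappa^2F(r,\bn)+O(\kappa^4)]$. Here
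$\kappa^4F$ is the expectation of the quartic terms of Eq.~\eqref{M} in the
spinor $\chi$ with $\bn\cdot\bs\,\chi=-\chi$. By rotation invariance, the
contribution of the double sum is independent of $\bn$. In the state $\chi$,
$\sigma_i=\pm1$ with probabilities $(1\mp n_i)/2$, so
\[
\sum_i\chi^\dagger(n_i+\sigma_i)^4\chi=\sum_i(1-n_i^2)(1+3n_i^2)=4-Q(\bn).
\]
Hence $\Omega=c\ell^2Q$. Since $Q=3\sum_i(n_i^2-\frac13)^2$ and $\ell>0$
(Sec.~\ref{sec:constants}), Sec.~\ref{sec:shell} applies with $\eta=\kappa$
and $r_0=1$.

\textit{Limit of the pair operator.}
Let $\kappa\to0$ and $E_b\to0$, with no restriction on their ratio. By
Eq.~\eqref{short}, the part of $\Pi$ with $\tau\le1$ converges in norm to
the corresponding part of $\Pi_0$. We divide the long-time kernel
\eqref{L} into three pieces.

(i) Off $\mathcal S$, the integrand is bounded by $C/k^2$, by
Eqs.~\eqref{terms} and \eqref{offshell}. At each $\bk\ne0$ it converges,
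uniformly in $\bR$ and $\bR'$, to its value at $\kappa=E_b=0$. This holds
because the Bloch heat kernel is continuous in $\kappa$, by Eq.~\eqref{FK},
and the time integrand is bounded by $Ce^{-c'k^2\tau}$. By dominated
convergence, this piece tends to the full long-time kernel of $\Pi_0$. The
same bound shows that $\Pi_0$ exists.

(ii) On $\mathcal S$, the terms with $(n,m)\ne(1,1)$ sum to at most
$C/\kappa^2$. The shell has volume $O(\kappa^3)$, so they contribute
$O(\kappa)$.

(iii) On $\mathcal S$, we have $|u_1(\bR)|^2=\rho(\bR)+O(\kappa)$ uniformly.
The term $n=m=1$ is therefore $\rho(\bR)\rho(\bR')+O(\kappa)$ times
\[
\frac{\kappa^3}{\pi}\av{\int\frac{r^2\,dr}{E_1-E_0+E_b/2}}+O(\kappa^3)
=Z(\beta)+O(\kappa),\qquad
Z(\beta)=\frac1c\av{(\beta+\ell^2Q)^{-1/2}}.
\]
Here $\beta=E_b/(2c\kappa^4)$, and we used Eq.~\eqref{shell} with
$b=E_b/(2\kappa^2)$.

Since $Z(\beta)\le Z(0)=\gamma/(c\ell)$ is bounded, the three pieces give
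\begin{equation}
\big\|\,\Pi(2E_0-E_b)-\Pi_0-Z(\beta)\,|\rho\rangle\langle\rho|\,\big\|\to0
\label{limit}
\end{equation}
in operator norm at zero quasimomentum.

\textit{Solution.}
Let $\mu(Z)$ be the largest eigenvalue of
$\Pi_0+Z|\rho\rangle\langle\rho|$. By Eq.~\eqref{limit},
$\Lambda(E_b)-\mu(Z(\beta))\to0$, and in particular $g_c\to\mu(Z(0))$. The
top eigenfunction of $\Pi_0$ can be chosen nonnegative, so it overlaps
$\rho>0$. Hence $\mu(Z(0))>g_0$, which is the discontinuity.

For $g>g_0$ the operator $g-\Pi_0$ is positive definite. Subtracting
$Z|\rho\rangle\langle\rho|$ leaves it positive definite exactly when
$Z\langle\rho|(g-\Pi_0)^{-1}|\rho\rangle<1$. By Eq.~\eqref{aeff},
$\mu(Z)-g$ therefore has the sign of $cZ|\aeff|-1$.

If $|\aeff|<\ell/\gamma$, then $g>g_c$ for small $\kappa$, and there is no
bound state. If $|\aeff|>\ell/\gamma$, then Eq.~\eqref{universal} has a
unique root $\beta_*>0$. For any $0<\beta_1<\beta_*<\beta_2$ and small
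$\kappa$, we have
$\Lambda(2c\kappa^4\beta_1)>g>\Lambda(2c\kappa^4\beta_2)$. Thus the bound
state exists and $E_b/(2c\kappa^4)\to\beta_*$.

\section{The constants $\ell$ and $\gamma$}
\label{sec:constants}

\textit{The length $\ell$.}
Write a one-dimensional Bloch wave as $\sqrt{\rho_1}\,\varphi$. The
Schr\"odinger equation becomes $\varphi'=j/\rho_1$ and
$j'=-[\varepsilon(k)-\varepsilon(0)]\rho_1\varphi$. Define
$1/c=\overline{1/\rho_1}$ and $\xi=\pi^2[\varepsilon(k)-\varepsilon(0)]/c$.
Expanding the trace of the transfer matrix in ordered integrals gives
\begin{equation}
2\cos\pi k=2-\xi+\tfrac14\,p\,\xi^2+O(\xi^3).
\label{disc}
\end{equation}
In the fourfold integral, $\rho_1$ and $1/\rho_1$ alternate. So $p$ is the
probability that two independent points with density $\rho_1/\pi$, and two
with density $c/(\pi\rho_1)$, alternate around the period.

Call the first two points $x$ and $x'$. Let $\alpha$ be the weight of the
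oriented arc from $x'$ to $x$ in the first density. Given either endpoint,
$\alpha$ is uniform on $(0,1)$. The weight of the same arc in the second
density is $B=\alpha+[X(x)-X(x')]/\pi$, and $p=2\,\mathbb E[B(1-B)]$. The
cross term $(1-2\alpha)[X(x)-X(x')]$ has zero mean, and
$\overline{\rho_1X}=0$ by parity. Therefore
\[
p=\frac13-\frac4{\pi^2}\,\overline{\rho_1X^2}.
\]
Inverting Eq.~\eqref{disc} now gives Eqs.~\eqref{band} and \eqref{ell}.
Since $p>0$, we have $\ell<\pi/\sqrt{12}$. If $\ell=0$, then $\rho_1$ is
constant, which requires $v=0$. For small $v$,
$\rho_1=1+\frac v4\cos2x+O(v^2)$ gives $\ell=v/\sqrt{32}+O(v^2)$.

\textit{The constant $\gamma$.}
In the variables $y_j=n_j^2$, the uniform measure on the sphere is
$dy_1dy_2/(2\pi\sqrt{y_1y_2y_3})$. Put
$y_j=\frac13[1+2x\cos(\theta+2\pi j/3)]$ and $b=\cos3\theta$. Then $Q=2x^2$,
$27y_1y_2y_3=1-3x^2+2bx^3$, and $dy_1dy_2=\frac{2\sqrt3}9x\,dx\,d\theta$.
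The variable $z=x\sqrt{3-2bx}$ increases from $0$ to $1$ along each ray of
the simplex, so
\[
\gamma=\frac1{\sqrt2\,\pi}\int_0^{2\pi}d\theta\int_0^1
\frac{dz}{\sqrt{1-z^2}}\,\frac{dx}{dz},\qquad
\frac{dx}{dz}=\sum_{m\ge0}
\frac{\big(\frac{m+1}2\big)_m}{3^{(m+1)/2}\,m!}\Big(\frac{2bz}3\Big)^m .
\]
The series follows from Lagrange inversion and converges for $|bz|<1$;
$(a)_m$ is the rising factorial. Odd terms vanish on averaging over
$\theta$. The term $m=2j$ equals
$3^{-1/2}(\frac16)_j(\frac56)_j(bz)^{2j}/[(\frac12)_j\,j!]$. The mean of
$b^{2j}$ is $(\frac12)_j/j!$, and
$\int_0^1z^{2j}(1-z^2)^{-1/2}dz=\frac\pi2(\frac12)_j/j!$. The remaining
terms are positive, so we may integrate term by term:
\begin{equation}
\gamma=\frac\pi{\sqrt6}\,
{}_3F_2\big(\tfrac16,\tfrac12,\tfrac56;1,1;1\big)
=\frac\pi{\sqrt6}\Big[{}_2F_1\big(\tfrac1{12},\tfrac5{12};1;1\big)\Big]^2
=\frac{\pi^2}{\sqrt6\,\big[\Gamma(\frac7{12})\Gamma(\frac{11}{12})\big]^2}.
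\end{equation}
The second step is Clausen's identity and the third is Gauss's
sum~\cite{AAR}. The triplication and reflection formulas give
$\Gamma(\frac7{12})\Gamma(\frac{11}{12})
=2\sqrt2\,\pi^2\,3^{-1/4}/\Gamma(\frac14)^2$, which proves
Eq.~\eqref{gamma}.

\end{document}
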